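# The product theorem without the Larsen–Pink inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Breuillard–Green–Tao and Pyber–Szabó that an approximate subgroup generating a simple algebraic group over a finite field is either very small or almost everything. The proof uses no Larsen–Pink inequality and no theory of dimension, degree or complexity of subvarieties. Apart from textbook facts about the groups themselves, it needs only linear algebra, counting and classical representation theory of finite groups.

## 1. Introduction

A subset $A$ of a group is *symmetric* if $1\in A=A^{-1}$. A finite symmetric set $A$ is a *$K$-approximate subgroup* if $A^2\subseteq XA$ for some symmetric $X$ with $|X|\le K$. In that case $|A^j|\le K^{j-1}|A|$ for all $j\geq1$. As in [BGT], we take $K\ge2$. We prove the main theorem of that paper [BGT, Theorem 2.3].

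**Theorem 1.** *Let $\mathbf G$ be an absolutely almost simple algebraic group over a finite field $k$, and let $A$ be a $K$-approximate subgroup that generates $\mathbf G(k)$. Then*
$$|A|\le K^{C}\qquad\text{or}\qquad |\mathbf G(k)|\le K^{C}|A|,$$
*where $C$ depends only on $\dim\mathbf G$. In the language of [BGT], $A$ is $K^C$-controlled by $\{1\}$ or by $\mathbf G(k)$.*

### Previous work

Helfgott proved this for $\mathrm{SL}_2(\mathbb F_p)$ and $\mathrm{SL}_3(\mathbb F_p)$ [H1, H2], and Dinai for $\mathrm{SL}_2(\mathbb F_q)$ [Di]. The general case is due independently to Breuillard, Green and Tao [BGT] and to Pyber and Szabó [PS1]. Streamlined accounts are in [Br, PS2, Ta]. Bajpai, Dona and Helfgott [BDH1, BDH2] obtained much better constants for classical groups.

Every proof of the general case known to me rests on estimates of Larsen–Pink type [LP],
$$|A\cap V|\le K^{O(1)}|A|^{\dim V/\dim\mathbf G},$$
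for subvarieties $V$. Most of the work lies in proving them. The standard argument is an induction on varieties, with uniform control of their components, images and fibres. The value of the exponent is then used twice: to show that $A^2$ has more points on a suitable maximal torus than on its singular subgroups, and in a final count of tori.

### What is new

We remove both uses of the exponent.

1. We never estimate the size of $A^2\cap T$ for a torus $T$. We bound the *proportion* of its elements that are singular. To do so, we translate these elements to regular ones and conjugate them by $A$. The results lie on boundedly many hypersurfaces, and the unknown size of $A^2\cap T$ cancels (Lemma 2). This is the main new step.
2. It therefore suffices to have *some* power saving for hypersurfaces. This follows in a few lines from linear algebra and the simplicity of the finite group (Lemma 1).
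3. The usual conjugation argument then shows that $A^4$ is dense in one conjugacy class (Lemma 3). Multiplying that class by itself finishes the proof.

No Bézout theorem, fibre-dimension theorem, Lang–Weil estimate or ultraproduct is used. The outside inputs are the standard facts stated in §2 and §6, elementary character theory, and Jordan's theorem.

The gain is in simplicity. Our exponents are explicit, but far worse than those of [BDH1, BDH2]. We do not treat the variant [BGT, Theorem 5.5], in which generation is replaced by a Zariski density hypothesis.

### Borrowed ideas

The conjugation or "pivot" argument in Lemma 3 is that of [BGT, PS1], which builds on [H2]. Intersecting a set with its translates, as in Lemma 1, goes back to [LP, EMO]; see also de Saxcé's estimate in codimension one [dS]. Character bounds like Lemma 4 are well known [Gl]. We include a proof, whose first half is a variant of an argument of Garion, Larsen and Lubotzky [GLL, Theorem 3]. Ending with a conjugacy class parallels the "baby product theorem" of [PS2].

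## 2. Setting

Until §6, $\mathbf G$ is an almost simple group of adjoint type over an algebraically closed field $F$, of dimension $n$ and rank $r$. We view it inside $\mathrm{GL}_n(F)$ by the adjoint representation. Constants implied by $\ll$ and $O(\cdot)$ depend only on $n$.

We use two textbook facts [Bo, §§11–14]. For $\mathrm{PGL}_d$ they are linear algebra, the roots being ratios of eigenvalues.

* **(T1)** A maximal torus $\mathbf T$ is abelian. Its index in its normaliser is the order $w\le n!$ of the Weyl group. It has $n-r$ roots, which are homomorphisms $\alpha:\mathbf T\to F^\times$, and
$$\det(\lambda-t)=(\lambda-1)^r\prod_\alpha(\lambda-\alpha(t))\qquad(t\in\mathbf T).$$
* **(T2)** Every $x\in\mathbf G$ has eigenvalue $1$ with algebraic multiplicity at least $r$. If the multiplicity is exactly $r$, we call $x$ *regular*. A regular element lies in exactly one maximal torus.

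Fix a finite non-abelian simple subgroup $\Gamma\le\mathbf G$ containing a regular element. Put
$$N=\binom{n^2+n}{n},\qquad m=2^N .$$
Theorem 1 reduces routinely (§6) to the following statement.

**Theorem 2.** *Let $A$ be a symmetric generating set of $\Gamma$ with $|A^j|\le K^j|A|$ for all $j\ge1$. Then*
$$|A|\ll K^{12(n+1)m}\qquad\text{or}\qquad|\Gamma|\ll K^{6m}|A|.$$

**The hypersurfaces.** Expand $\det(\lambda-x)=\sum_j c_j(x)(\lambda-1)^j$. Each $c_j$ is a polynomial of degree at most $n$ in the entries of $x$. For $\lambda\in F$ put
$$Z_\lambda=\Big\{x\in\Gamma:\ \sum_{j\ge r}c_j(x)(\lambda-1)^{j-r}=0\Big\}.$$
This set is invariant under conjugation. An element $t\in\Gamma\cap\mathbf T$ lies in $Z_\lambda$ exactly when $\alpha(t)=\lambda$ for some root $\alpha$. Also $Z_\lambda\ne\Gamma$ for every $\lambda$: the set $Z_1$ consists of the non-regular elements, and $1\notin Z_\lambda$ when $\lambda\ne1$.

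Let $U\subset F$ be the set of roots of unity of order at most $n$, so that $1\in U$ and $|U|\le n^2$. Call $x\in\Gamma$ *generic* if it lies in no $Z_\zeta$ with $\zeta\in U$. Generic elements are regular.

**Counting tori.** For a maximal torus $\mathbf T$ we write $T=\mathbf T\cap\Gamma$. Let $A\subseteq\Gamma$ be symmetric. Each left coset of $T$ contains at most $|A^2\cap T|$ elements of $A$, and at most $w$ such cosets give the same conjugate of $\mathbf T$. Hence
$$\#\{a\mathbf Ta^{-1}:a\in A\}\ \ge\ \frac{|A|}{w\,|A^2\cap T|}.\tag{1}$$
In particular $\mathbf T$ has at least $|\Gamma|/(w|T|)$ conjugates under $\Gamma$.

## 3. A power saving on hypersurfaces

**Lemma 1.** *For every symmetric generating set $B$ of $\Gamma$ and every $\lambda\in F$,*
$$|B\cap Z_\lambda|\le 2|B^3|^{1-1/m}.$$

*Proof.* Let $\mathcal P$ be the $N$-dimensional space of polynomials of degree at most $n$ in the matrix entries. Call $Z\subseteq\Gamma$ a *flat* if it is the common zero set in $\Gamma$ of a subset of $\mathcal P$. Its *rank* is the dimension of the vector space $\mathcal P|_Z$. Intersections of flats are flats, and so are translates $gZh$ with $g,h\in\Gamma$. If $Z'\subsetneq Z$ are flats, then $Z'$ has smaller rank, because some member of $\mathcal P$ vanishes on $Z'$ but not on $Z$.

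Put $M=|B^3|$. We show by induction on $d$ that every flat $Z\ne\Gamma$ of rank at most $d$ satisfies
$$|B\cap Z|\le2M^{1-2^{-d}}.$$
The case $d=N$ gives the lemma. If $d=0$, then $Z$ is empty.

Let $d\ge1$ and $X=B\cap Z$. We may assume $|X|\ge2$. The stabiliser $H=\{h\in\Gamma:Zh=Z\}$ is then a proper subgroup of $\Gamma$. We claim that some translate $Z'\ne Z$ of $Z$ satisfies $|X\cap Z'|\ge|X|^2/(2M)$.

* Suppose $H=1$. We have $\sum_{g\ne1}|X\cap Xg|=|X|^2-|X|\ge|X|^2/2$, and only elements $g\in B^2$ contribute. Take $Z'=Zg$, where $g$ gives the largest term.
* Suppose $H\ne1$. Since $\Gamma$ is simple and generated by $B$, some $b\in B$ has $b^{-1}Hb\ne H$. Every translate $gZb$ has stabiliser $b^{-1}Hb$, and so differs from $Z$. We have $\sum_g|X\cap gXb|=|X|^2$, and only elements $g\in B^3$ contribute. Take $Z'=gZb$, where $g$ gives the largest term.

This proves the claim. Since $|Z'|=|Z|$, the flat $Z\cap Z'$ is properly contained in $Z$. By induction,
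$$|X|^2\le2M\,|B\cap Z\cap Z'|\le4M^{2-2^{1-d}}.$$
Taking square roots completes the induction. ∎

## 4. From tori to a conjugacy class

In this section $A$ is any symmetric generating set of $\Gamma$. Put
$$\eta(A)=2n^5w\,\frac{|A^{12n+12}|^{1-1/m}}{|A|}.$$

**Lemma 2.** *If a maximal torus $\mathbf T$ contains a generic element $g\in A^4$, then at most $\eta(A)\,|A^2\cap T|$ elements of $A^2\cap T$ are non-generic.*

*Proof.* Let $S$ be the set of non-generic elements of $A^2\cap T$, and let $t\in S$. For each root $\alpha$, the values $\alpha(tg),\dots,\alpha(tg^n)$ are distinct, because $\alpha(g)$ has order greater than $n$. So at most one of them equals $1$. There are fewer than $n$ roots, so $tg^i$ is regular for some $1\le i\le n$.

Choose such an $i$ for each $t\in S$. The elements $tg^i$ form a set $X\subseteq A^{4n+2}\cap T$ of regular elements with $|X|\ge|S|/n$.

Each $t\in S$ has $\alpha(t)\in U$ for some root $\alpha$. Therefore $X\subseteq\bigcup_{\lambda\in\Lambda}Z_\lambda$, where
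$$\Lambda=\{\zeta\,\alpha(g)^i:\ \zeta\in U,\ \alpha\text{ a root},\ 1\le i\le n\},\qquad|\Lambda|\le n^4.$$

For $a\in A$, the set $aXa^{-1}$ lies in the same union and in $A^{4n+4}$. By (T2), two such sets are disjoint when their tori $a\mathbf Ta^{-1}$ differ. So (1) and Lemma 1 give
$$\frac{|S|}{n}\cdot\frac{|A|}{w|A^2\cap T|}\ \le\ \sum_{\lambda\in\Lambda}|A^{4n+4}\cap Z_\lambda|\ \le\ 2n^4|A^{12n+12}|^{1-1/m}.$$
This rearranges to $|S|\le\eta(A)|A^2\cap T|$. ∎

**Lemma 3.** *If $\eta(A)\le1/2$, then $\Gamma$ has a conjugacy class $Y$ of generic elements with*
$$|A^4\cap Y|\ \ge\ \frac{|A|}{2w^2|A^2|}\,|Y|.$$

*Proof.* Call a maximal torus *involved* if it contains a generic element of $A^2$. By Lemma 1, at most $2n^2|A^3|^{1-1/m}\le|A|/2$ elements of $A$ are non-generic. So an involved torus $\mathbf T$ exists.

For $a\in A$, the torus $a\mathbf Ta^{-1}$ contains a generic element of $A^4$. By Lemma 2, at least half of the elements of $A^2\cap a\mathbf Ta^{-1}$ are generic. This set contains $1$ and so is non-empty, which shows that $a\mathbf Ta^{-1}$ is involved. Since $A$ generates $\Gamma$, it follows that every $\Gamma$-conjugate $\mathbf T'$ of $\mathbf T$ is involved, and that at least half of $A^2\cap\mathbf T'$ is generic.

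Replace $\mathbf T$ by a $\Gamma$-conjugate for which $|A^2\cap T|$ is smallest. Distinct tori share no generic element, so
$$\frac{|\Gamma|}{w|T|}\cdot\frac{|A^2\cap T|}{2}\le|A^2|.$$

Let $Y$ be the class of a generic element $g\in A^2\cap T$. Since $T$ centralises $g$, we have $|Y|\le|\Gamma|/|T|$. Distinct tori $a\mathbf Ta^{-1}$ with $a\in A$ give distinct elements $aga^{-1}\in A^4\cap Y$. By (1),
$$|A^4\cap Y|\ \ge\ \frac{|A|}{w|A^2\cap T|}\ \ge\ \frac{|A|}{2w^2|A^2|}\cdot\frac{|\Gamma|}{|T|}\ \ge\ \frac{|A|}{2w^2|A^2|}\,|Y|.\qquad∎$$

## 5. Multiplying the class

We use Jordan's theorem [Is, Chapter 14]: a finite subgroup of $\mathrm{GL}_d(\mathbb C)$ has an abelian normal subgroup whose index is bounded in terms of $d$.

**Lemma 4.** *If $g\in\Gamma$ is generic and $\chi$ is a non-trivial irreducible complex character of $\Gamma$, then $|\chi(g)|\ll1$ and $\chi(1)\gg|\Gamma|^{1/m}$.*

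*Proof.* Let $\mathbf T$ be the maximal torus containing $g$, and let $R$ be the set of regular elements of $T$. The set $R$ has at least $|\Gamma|/(w|T|)$ disjoint conjugates, and $\sum_{x\in\Gamma}|\chi(x)|^2=|\Gamma|$. Hence
$$\frac1{|T|}\sum_{t\in R}|\chi(t)|^2\le w.\tag{2}$$
If $\psi=\sum_\theta a_\theta\theta$ is an integer combination of the linear characters of $T$, then
$$\max_T|\psi|\le\sum_\theta|a_\theta|\le\sum_\theta a_\theta^2=\frac1{|T|}\sum_{t\in T}|\psi(t)|^2.\tag{3}$$

*The value at $g$.* For each root $\alpha$ we have $\alpha(g)\ne1$, so the values at $g$ of the linear characters of $T/(T\cap\ker\alpha)$ sum to zero. Choose one of these characters, $\theta_\alpha$, with $\operatorname{Re}\theta_\alpha(g)\le0$. Then $|1-\theta_\alpha(g)|\ge1$. The function $\psi=\chi|_T\prod_\alpha(1-\theta_\alpha)$ vanishes outside $R$ and satisfies $|\psi|\le2^n|\chi|$. By (3) and (2),
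$$|\chi(g)|\le|\psi(g)|\le4^nw.$$

*The degree.* Lemma 2 with $A=\Gamma$ gives $|T\setminus R|\le\eta(\Gamma)|T|$, where $\eta(\Gamma)=2n^5w|\Gamma|^{-1/m}$. Applying (3) to $\psi=\chi|_T$ and using (2), we get
$$\chi(1)\le w+\eta(\Gamma)\chi(1)^2.$$
If $\chi(1)>2w$, this gives $\chi(1)\ge1/(2\eta(\Gamma))\gg|\Gamma|^{1/m}$. Otherwise the non-abelian simple group $\Gamma$ embeds in $\mathrm{GL}_{2w}(\mathbb C)$. Then $|\Gamma|\ll1$ by Jordan's theorem, and the bound is trivial. ∎

**Proof of Theorem 2.** If $\eta(A)>1/2$, then $|A|\ll K^{12n+12}|A|^{1-1/m}$. This is the first alternative.

Otherwise take the class $Y$ given by Lemma 3, and let $g\in Y$. Let $y_1,\dots,y_m$ be independent uniformly random elements of $Y$. Frobenius's formula gives, for every $x\in\Gamma$,
$$\mathbb P(y_1\cdots y_m=x)=\frac1{|\Gamma|}\sum_\chi\chi(1)\overline{\chi(x)}\left(\frac{\chi(g)}{\chi(1)}\right)^m.$$
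The trivial character contributes $1$ to the sum. By Lemma 4, every other character contributes $O(\chi(1)^2/|\Gamma|)$. Since $\sum_\chi\chi(1)^2=|\Gamma|$, the probability is $O(1/|\Gamma|)$. Therefore
$$(2w^2K^2)^{-m}\le\mathbb P(y_1,\dots,y_m\in A^4)\le\mathbb P(y_1\cdots y_m\in A^{4m})\ll\frac{K^{4m}|A|}{|\Gamma|}.$$
This is the second alternative. ∎

## 6. Deduction of Theorem 1

Let $\mathbf G$, $k$ and $A$ be as in Theorem 1. Put $q=|k|$ and $n=\dim\mathbf G\ge3$. Let
$$\mathbf G_{\rm sc}\xrightarrow{\ \sigma\ }\mathbf G\xrightarrow{\ \pi\ }\mathbf G_{\rm ad}\le\mathrm{GL}_n$$
be the simply connected cover and the adjoint quotient. These are central isogenies defined over $k$, and each kernel has at most $\operatorname{rank}\mathbf G+1\le n$ points.

If $q\le n$, then $|A|\le n|\mathrm{GL}_n(k)|\ll1$, and we are done because $K\ge2$. So assume $q>n$; in particular $q\ge4$. We use two standard results.

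* **(Lang; [Bo, §16].)** We have $|\mathbf G_{\rm sc}(k)|=|\mathbf G(k)|$. Moreover, $\mathbf G_{\rm sc}$ has a Borel subgroup and a maximal torus inside it that are both defined over $k$.
* **(Tits; [MT, Theorem 24.17].)** For $q\ge4$, the group $\mathbf G_{\rm sc}(k)/Z(\mathbf G_{\rm sc})(k)$ is non-abelian simple.

Thus $L=\sigma(\mathbf G_{\rm sc}(k))$ has index at most $n$ in $\mathbf G(k)$. The group $\Gamma=\pi(L)$ is non-abelian simple, and $|\mathbf G(k)|\le n^2|\Gamma|$.

*A regular element.* For the torus and Borel subgroup above, the sum $\delta$ of the positive coroots is Galois invariant, so it is a cocharacter defined over $k$. Let $s$ generate $k^\times$. A root $\alpha$ of height $h$ satisfies $\alpha(\delta(s))=s^{2h}$, and $0<2|h|<n\le q-1$. Hence no root takes the value $1$ at $\delta(s)$, and $\pi\sigma(\delta(s))\in\Gamma$ is regular.

*A generating set.* The sets $A^jL$ increase strictly until they fill $\mathbf G(k)$, so $A^{n-1}$ contains a left transversal for $L$ that includes $1$. The corresponding Schreier generators of $L$ lie in $A^{2n-1}$. Therefore
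$$A'=\pi(A^{2n}\cap L)$$
is a symmetric generating set of $\Gamma$.

Some coset of $L$ contains at least $|A|/n$ elements of $A$, so $|A^2\cap L|\ge|A|/n$. Consequently
$$|A|/n^2\le|A'|\le K^{2n}|A|,\qquad|(A')^j|\le K^{2nj}|A|\le(n^2K^{2n})^j|A'|.$$

Apply Theorem 2 to $A'\subseteq\Gamma\le\mathbf G_{\rm ad}(\bar k)$, with $n^2K^{2n}$ in place of $K$. It gives $|A|\ll K^{O(1)}$ or $|\mathbf G(k)|\ll K^{O(1)}|A|$. Since $K\ge2$, the implied constants can be absorbed into the exponent. This proves Theorem 1. ∎
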